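# Invariant Crofton formulas for non-compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faifman proved that every $O(p,q)$-invariant valuation has an invariant Crofton formula, and asked whether the same holds for every linear group. We extend his theorem to tensor-valued valuations and, for $p,q\ge2$ and $p+q\ge5$, to all closed subgroups of $O(p,q)$ that are transitive on the light cone. We prove his conjectured classification of $O(p,q)$-invariant Crofton distributions and compute the Crofton map on all of them. Finally, we answer his general question in the negative, using a reductive group.

## 1. Introduction

Let $V$ be a real vector space of dimension $n$, and let $1\le k\le n-1$. Write $\mathrm{Val}_k^{+,-\infty}$ for the even, translation-invariant generalized valuations of degree $k$, and $\mathrm{Val}_k^{+,\infty}$ for the smooth ones. Write $\mathcal C_k$ for the *Crofton distributions*, that is, the translation-invariant distributions on the space of affine $(n-k)$-planes. All coefficients are complex.

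The Crofton map $\mathrm{Cr}:\mathcal C_k\to\mathrm{Val}_k^{+,-\infty}$ is surjective [AF]. It is injective only for $k=1,n-1$ [AB]. Faifman [F] asked the following.

**Question.** Let $-\mathrm{Id}\in G\subset GL(V)$. Is every $G$-invariant generalized valuation given by a $G$-invariant Crofton distribution?

### Previous results

For compact $G$ the answer is yes, by averaging. Alesker and Faifman [AF] treated the Lorentz group.

Let $Q=\mathrm{diag}(I_p,-I_q)$ with $p,q\ge1$. Bernig and Faifman [BF] showed that the $O(p,q)$-invariant valuations of degree $k$ have a basis $\phi^{\cos},\phi^{\sin}$. On a plane $E$ of signature $(k-b,b)$, their Klain functions are
$$\cos(\pi b/2)\,|\det Q|_E|^{1/2}\quad\text{and}\quad\sin(\pi b/2)\,|\det Q|_E|^{1/2}.$$

The main theorem of [F] answers the Question positively for $O(p,q)$. That paper also constructs $\min(p,q,k,n-k)+1$ independent invariant Crofton distributions. It conjectures that there are no others, and proves this for $\min(p,q)\le 1$ and for $(p,q)=(2m,2)$.

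Bernig, Faifman and Solanes [BFS] later obtained explicit Crofton formulas for the isometry-invariant valuations in all signatures, including curved space forms, from one particular complex distribution. To my knowledge these are the strongest earlier results.

### New results

**Theorem A.** Let $p,q\ge1$ and $n=p+q\ge4$. There is an $O(p,q)$-invariant subspace $\mathcal B\subset\mathcal C_k$ with the following properties.

1. $\mathrm{Cr}$ is injective on $\mathcal B$. After complexifying the group, $\mathcal B$ is the sum of two copies of the module of $O(n)$-finite elements of $\mathrm{Val}_k^{+,\infty}$.
2. $\mathrm{Cr}(\mathcal B)$ contains every finite-dimensional $G$-invariant subspace $W\subset\mathrm{Val}_k^{+,-\infty}$ in each of these cases:
   - (a) $G=SO(p,q)$, and its action on $W$ extends algebraically to the complexified group;
   - (b) $p,q\ge2$, $n\ge5$, and $G\subset O(p,q)$ is any closed subgroup acting transitively on the light cone $\{\xi\ne0:Q(\xi)=0\}$.

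Thus a single equivariant linear map, $(\mathrm{Cr}|_{\mathcal B})^{-1}$, gives invariant Crofton formulas for all these groups. It also gives equivariant formulas for their even tensor-valued valuations. Case (a) with the trivial representation recovers Faifman's theorem, which is immediate for $n\le3$.

Case (b) includes $U(a,b)$ and $SU(a,b)$ for $a+b\ge3$, and all $Sp(a,b)$, where $a,b\ge1$. It does not include $U(1,1)$. It also gives a Hadwiger-type theorem.

**Corollary.** Let $G$ be a connected group as in (b), with compact form $G_u\subset O(n)$. Then
$$\dim(\mathrm{Val}_k^{+,-\infty})^G=2\dim(\mathrm{Val}_k^{+,\infty})^{G_u}.$$
For $G=U(a,b)$ this number is $2+2\lfloor\min(k,n-k)/2\rfloor$, where $n=2(a+b)$.

For $O(p,q)$ itself we determine the Crofton map completely. We may assume $q\le p$ and $k\le n/2$. Indeed, we can replace $Q$ by $-Q$, and the $Q$-orthogonal complement intertwines $\mathrm{Cr}$ with the Alesker–Fourier transform [F, Appendix B].

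Passing to annihilators, we regard Crofton distributions as living on $\mathrm{Gr}_k(V^*)$. Let $X_{a,b}$ be the orbit of planes of signature $(a,b)$.

**Theorem B.** Let $1\le q\le p$, $1\le k\le n/2$ and $N=\min(k,q)$. The space $\mathcal C_k^{O(p,q)}$ has dimension $N+1$, as conjectured in [F]. It has an explicit basis $\mu_0,\dots,\mu_N$, given by (9), with the following properties.

1. For a constant $c'\neq0$,
$$\mathrm{Cr}\,\mu_{\lfloor N/2\rfloor}=c'\phi^{\cos},\qquad \mathrm{Cr}\,\mu_{\lfloor N/2\rfloor+1}=c'\phi^{\sin},\qquad \mathrm{Cr}\,\mu_j=0\ \text{ for all other }j.$$
2. Let $\epsilon_1,\epsilon_2\in\{0,1\}$ be the parities of $k+q+N$ and $k+p$. For an orbit $X_{a,b}$ put
$$r=k-a-b,\qquad u=\Big\lfloor\frac{a-k+N+\epsilon_1}2\Big\rfloor+\Big\lfloor\frac{b+\epsilon_2}2\Big\rfloor .$$
Then $X_{a,b}\subset\operatorname{supp}\sum c_j\mu_j$ if and only if $c_j\ne0$ for some $j\in[u,u+r]$.
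3. A non-zero invariant Crofton distribution $\mu_c$ supported on the closed orbit exists exactly when $n\equiv N\pmod 2$, and is then unique up to scale. It defines a non-zero valuation exactly when $N=1$, or $N=2$ and $k\equiv p\pmod2$.

The first sentence of part 3 is due to [F]. The second sentence corrects Theorem 6(ii) of the arXiv version of [F], which asserts non-vanishing for $q=2$, $p$ even and all $2\le k\le p$. The main step of that proof is written out only for even $k$, and the assertion fails for odd $k$.

**Theorem C.** The answer to the Question is no. For every even $k\ge6$ there is a reductive group
$$G\cong\{\pm1\}\times GL_k(\mathbb H),\qquad -\mathrm{Id}\in G\subset GL_{4k+1}(\mathbb R),$$
and a $G$-invariant $\phi\in\mathrm{Val}_k^{+,-\infty}$ that has no $G$-invariant Crofton distribution.

### Sources of ideas

Taking boundary values in the metric comes from [BFS]. The tensor $\tau$ of Section 3 is a form of the current of a valuation, used in [BF, FW]. The argument with harmonic polynomials follows Kostant [K]. The reduction to symmetric matrices builds on [F, M]. Formula (7) is a generating-function form of Shintani's functional equation [S], and Lemma 8 follows the zeta-integral approach to cosine transforms [OR]. Moore determinants entered valuation theory in [A3].

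## 2. Preliminaries

Identify $V^*=\mathbb R^n$; groups will act on $V^*$. Let $\mathrm{St}$ be the manifold of real $n\times k$ matrices of rank $k$. A generalized function $f$ on $\mathrm{St}$ has *weight* $w$ if $f(Yh)=|\det h|^wf(Y)$ for all $h\in GL_k(\mathbb R)$. Restriction to orthonormal frames identifies it with a generalized function on $\mathrm{Gr}_k$. Let $dF$ be the $O(n)$-invariant probability measure on $\mathrm{Gr}_k$. If $f$ has weight $-n$, then
$$\int f(gY)\,dF=|\det g|^{-k}\int f(Y)\,dF .\tag{1}$$

The space $\mathcal C_k$ is canonically the dual of the space of smooth functions of weight $1$, and
$$\mathrm{Cr}\,\mu(K)=\mu\big(Y\mapsto \mathrm{vol}_k(Y^TK)\big).$$
Using $dF$, we also regard $\mu$ as a generalized function of weight $-n-1$. By (1), this identification is equivariant when $|\det g|=1$.

For a positive definite matrix $A$ put $f_A(Y)=\det(Y^TAY)^{1/2}$. Up to a constant, $\mu(f_A)$ is the value of $\mathrm{Cr}\,\mu$ on an ellipsoid. We use three known facts.

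**(V1)** $\mathrm{Cr}$ maps smooth Crofton measures onto $\mathrm{Val}_k^{+,\infty}$ [A1, AB].

**(V2)** $\mathrm{Cr}\,\mu=0$ if and only if $\mu(f_A)=0$ for all $A$. Indeed, $\mathrm{Cr}$ is the transpose of the Klain embedding of $\mathrm{Val}_{n-k}^{+,\infty}$ [AF]. The $f_A$ correspond to the $GL(V)$-translates of an intrinsic volume, which span a dense subspace by irreducibility [A1].

**(V3)** The Klain function $\mathrm{Kl}\,\mathrm{Cr}\,\mu$ is the cosine transform of $\mu$ [AF]. Let $c>0$ be the cosine transform of the constant function $1$. Self-adjointness of the transform and (1) give
$$c\,\mu(f_A)=(\det A)^{-k/2}\,\langle \mathrm{Kl}\,\mathrm{Cr}\,\mu,\ f_{A^{-1}}^{\,-n-1}\rangle .$$

For a polynomial $P$ on the real symmetric matrices $\mathrm{Sym}_k$, define $P(\partial)$ by $P(\partial)e^{\operatorname{tr}SZ}=P(Z)e^{\operatorname{tr}SZ}$, differentiating in $S$. Cayley's identity [FK, Proposition VII.1.4] reads
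$$\det(\partial)(\det S)^\lambda=\beta(\lambda)(\det S)^{\lambda-1},\qquad\beta(\lambda)=\lambda(\lambda+\tfrac12)\cdots(\lambda+\tfrac{k-1}2).\tag{2}$$

We also use the following standard *descent* principle. If the fibres of a surjective submersion are the orbits of a Lie group, then every invariant generalized function is the pull-back of a unique generalized function on the base. Locally this holds because its derivatives along the fibres vanish. The local descriptions agree by transitivity on the fibres.

## 3. Proof of Theorem A

### 3.1. A tensor that determines the valuation

For a frame $Y$ with columns $y_1,\dots,y_k$, write $\mathbf y=y_1\wedge\dots\wedge y_k$. For $\mu\in\mathcal C_k$, define a tempered distribution on $\mathbb R^n$ with values in $\mathrm{Sym}^2\Lambda^k\mathbb C^n$ by
$$\langle\tau(\mu),\psi\rangle=\mu\Big(Y\mapsto\mathbf y\otimes\mathbf y\int_{\mathbb R^k}\psi(Ys)\,ds\Big).$$
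It is even and homogeneous of degree $k-n$. In either tensor factor it satisfies
$$\xi\wedge\tau=0,\qquad\operatorname{div}\tau=0.\tag{3}$$
The first equation holds because $Ys\wedge\mathbf y=0$. The second holds because the contraction of $d\psi$ with $\mathbf y$ involves only derivatives along the plane, and these integrate to zero. By (1),
$$\tau(\mu\circ g)(\xi)=|\det g|^{1-k}\,g^{-1}\cdot\tau(\mu)(g\xi),\qquad g\in GL_n(\mathbb R).\tag{4}$$

**Lemma 1.** $\mathrm{Cr}\,\mu=0$ if and only if $\tau(\mu)=0$ on $\mathbb R^n\setminus0$.

*Proof.* A non-zero homogeneous distribution of degree $k-n>-n$ cannot be supported at $0$, so we may work on all of $\mathbb R^n$. For $k$-element index sets $I,J$,
$$\langle\tau(\mu)_{IJ},e^{-\xi^TA\xi}\rangle=\pi^{k/2}\mu(\mathbf y_I\mathbf y_Jf_A^{-1}).$$
Multiplying by the minor $\det A_{IJ}$ and summing gives $\pi^{k/2}\mu(f_A)$, by Cauchy–Binet. So $\tau(\mu)=0$ implies $\mathrm{Cr}\,\mu=0$.

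Conversely, by (2), the $(I,J)$ minor of $\partial_A$ sends $f_A$ to $\beta(\frac12)\mathbf y_I\mathbf y_Jf_A^{-1}$. Thus if $\mathrm{Cr}\,\mu=0$, then $\tau(\mu)$ annihilates all centred Gaussians. Differentiating in $A$, it annihilates all even Hermite functions. Being even, it vanishes. ∎

We may therefore write $\tau(\phi)$ for $\phi\in\mathrm{Val}_k^{+,-\infty}$. From now on $\tau$ is restricted to $\mathbb R^n\setminus0$.

Let $\mathcal P$ be the space of $O(n)$-finite smooth Crofton measures. Each has the form $P(Y)\det(Y^TY)^\lambda$ with $P$ a polynomial. Let $\mathcal S$ be the space of solutions of (3), homogeneous of degree $k-n$, of the form $T(\xi)(\xi^T\xi)^\kappa$. Here $T$ is an even homogeneous polynomial with values in $\mathrm{Sym}^2\Lambda^k\mathbb C^n$.

**Lemma 2.** $\tau(\mathcal P)=\mathcal S$, and this $O(n)$-module is isomorphic to the $O(n)$-finite part of $\mathrm{Val}_k^{+,\infty}$.

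*Proof.* The $O(n)$-finite functions on the sphere are polynomials, so $\tau(\mathcal P)\subset\mathcal S$. By (V1) and Lemma 1, $\tau(\mathcal P)$ is isomorphic to the $O(n)$-finite part of $\mathrm{Val}_k^{+,\infty}$, which has finite multiplicities. It therefore suffices to embed $\mathcal S$ equivariantly in $\mathrm{Val}_k^{+,\infty}$.

To $\sigma\in\mathcal S$ associate the $n$-form
$$\Omega=\sum_{I,J}\sigma_{IJ}(\xi)\,dx_I\wedge\iota_{\partial_J}(d\xi_1\wedge\dots\wedge d\xi_n)$$
on $V\times(V^*\setminus0)$. By homogeneity and (3), it descends to a closed form $\sum_I dx_I\wedge\eta_I$ on $V\times S^{n-1}$ whose wedge product with the contact form is zero.

The closed $(n-k)$-forms $\eta_I$ are exact. This is automatic for $k>1$. For $k=1$ we have $\sigma=f\,\xi\otimes\xi$ with $f$ even, so $\int\eta_I=0$. Taking coexact primitives gives a translation-invariant form $\omega$ of bidegree $(k,n-k-1)$ with $d\omega=\Omega$.

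Integration of $\omega$ over normal cycles is a smooth valuation of degree $k$. This construction is $O(n)$-equivariant, since reflections reverse both the volume form and the orientation of normal cycles. In particular the valuation is even. If it vanishes, then the Rumin differential of $\omega$ vanishes, by the kernel theorem of Bernig and Bröcker [BB]. Since $d\omega$ is a multiple of the contact form, that differential is $d\omega=\Omega$. Hence $\sigma=0$. ∎

Choose an $O(n)$-equivariant right inverse $\rho:\mathcal S\to\mathcal P$ of $\tau$. Both actions are algebraic, so $\rho$ is $O(n,\mathbb C)$-equivariant.

### 3.2. Boundary values

For a complex symmetric $n\times n$ matrix $Z$ with $\operatorname{Re}Z>0$, define $\det(Y^TZY)^\lambda$ by continuation from real $Z$.

**Lemma 3.** As a generalized function on $\mathrm{St}$, $\det(Y^TZY)^\lambda$ extends continuously to $\{\operatorname{Re}Z\ge0,\ \det Z\ne0\}$. The extension is entire in $\lambda$.

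*Proof.* For $\operatorname{Re}\lambda>0$ it extends as a continuous function. For $H\in\mathrm{Sym}_k$, the complex vector field
$$Y\mapsto\tfrac12Z^{-1}Y(Y^TY)^{-1}H$$
differentiates $Y^TZY$ to the constant $H$. Hence (2) gives a differential operator $L_Z$ on $\mathrm{St}$, depending smoothly on invertible $Z$, such that
$$\det(Y^TZY)^\lambda=\frac{L_Z^j\det(Y^TZY)^{\lambda+j}}{\beta(\lambda+1)\cdots\beta(\lambda+j)} .$$
This gives the extension, locally uniformly in $\lambda$, away from a discrete set of values of $\lambda$. Cauchy's formula on small circles gives it at the remaining values. ∎

By continuity, the values at $Z=\pm iQ$ are $O(p,q)$-invariant. For $k=1$ they are the usual distributions $(\pm iQ+0)^\lambda$ on $\mathbb R^n\setminus0$.

**Lemma 4.** Let $T_\pm$ be homogeneous polynomials of degree $d$, and let $\kappa\in\mathbb R$. Assume $\kappa\notin\mathbb Z$ or $d<-2\kappa$. If
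$$T_+(iQ+0)^\kappa+T_-(-iQ+0)^\kappa=0,$$
then $T_+=T_-=0$.

*Proof.* The regions $\pm Q>0$ give the two equations $e^{\pm i\pi\kappa/2}T_++e^{\mp i\pi\kappa/2}T_-=0$. They are independent if $\kappa\notin\mathbb Z$. If $\kappa=-j$ is an integer, substituting them back gives $T_+\delta^{(j-1)}(Q)=0$. Thus $T_+$ vanishes to order $j$ on the light cone, so $Q^j$ divides $T_+$. Since $d<2j$, we get $T_+=0$, and then $T_-=0$. ∎

Put $\gamma_z=\mathrm{diag}(zI_p,z^{-1}I_q)$ for $z\ne0$ and $|\arg z|\le\pi/4$. For $\mu=P\det(Y^TY)^\lambda\in\mathcal P$ and $\sigma=T(\xi^T\xi)^\kappa\in\mathcal S$, define
$$\mu_z=P(\gamma_zY)\det(Y^T\gamma_z^2Y)^\lambda,\qquad\sigma_z=\gamma_z^{-1}\cdot T(\gamma_z\xi)\,(\xi^T\gamma_z^2\xi)^\kappa .$$
Then
$$\tau(\mu_z)=z^{(p-q)(1-k)}\,\tau(\mu)_z.\tag{5}$$
For $z>0$ this is (4). It extends to the open sector by holomorphy, and to its boundary by Lemma 3.

At $z_\pm=e^{\pm i\pi/4}$ we have $\gamma_z^2=\pm iQ$. For these $z$ and $g\in O(p,q)$, the matrix $h=\gamma_zg\gamma_z^{-1}$ lies in $O(n,\mathbb C)$, and $\mu_z\circ g=(\mu\circ h)_z$. Therefore
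$$\mathcal B=\{(\rho\sigma^+)_{z_+}+(\rho\sigma^-)_{z_-}:\ \sigma^\pm\in\mathcal S\}$$
is $O(p,q)$-invariant. If such a sum lies in $\ker\mathrm{Cr}$, then $\sigma^\pm=0$ by Lemma 1, (5) and Lemma 4. This proves part 1.

### 3.3. Groups transitive on the light cone

In case (b) the light cone is connected, so we may replace $G$ by its identity component. Let $\mathfrak g$ be the Lie algebra of $G$, and put $M_s=\{\xi\in\mathbb C^n:Q(\xi)=s\}$.

**Lemma 5.** In both cases, the actions of $\mathfrak g\otimes\mathbb C$ on $\mathbb C^n$ and $W$ integrate to algebraic actions of a connected reductive group $\Gamma$. For each real $\xi\ne0$, the complement of $\Gamma\xi$ in $M_{Q(\xi)}$ has codimension at least $2$. The $G$-orbits in $\mathbb R^n\setminus 0$ are the level sets of $Q$.

*Proof.* Case (a) follows from Witt's theorem, with $\Gamma\cong SO(n,\mathbb C)$.

In case (b), $G$ is irreducible on $\mathbb R^n$. Indeed, suppose $L$ is a proper non-zero invariant subspace. Neither $L$ nor its $Q$-orthogonal complement contains a null vector, because the light cone spans $\mathbb R^n$. Both are therefore definite. Then $G$ is compact, which is impossible.

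It follows that $\mathfrak g$ is reductive. Its centre consists of commuting traceless elements of the division algebra $\mathrm{End}_{\mathfrak g}(\mathbb R^n)$, so it is zero or generates a circle. Take for $\Gamma$ the simply connected complex group of $[\mathfrak g,\mathfrak g]$, times $\mathbb C^*$ if the centre is non-zero. Note that all continuous characters of $G$ have modulus $1$.

The real light cone lies in an open $\Gamma$-orbit of the irreducible variety $M_0$. Suppose the complement of this orbit has a component of codimension $1$. This component is a $\Gamma$-invariant cone. For $n\ge5$ the ring $\mathbb C[M_0]$ is factorial (the Klein–Nagata theorem). So the component is the zero set of a homogeneous semi-invariant $f$ of positive degree. Then $|f|$ is $G$-invariant, hence constant on the real light cone. By homogeneity this constant is zero. This contradicts the fact that the real light cone lies in the open orbit.

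By semicontinuity, generic $\Gamma$-orbits in $\mathbb C^n$ have dimension $n-1$. By Luna's theorem [L], generic orbits of an orthogonal representation of a reductive group are closed. Hence $\Gamma$ is transitive on some $M_s$ with $s\neq0$, and by scaling on all of them. The $G$-orbits are therefore open in the real level sets, which are connected. ∎

*Proof of part 2.* Put $E=\mathrm{Hom}(W,\mathrm{Sym}^2\Lambda^k\mathbb C^n)$. Let $\mathcal H$ be the space of $Q$-harmonic polynomials. Restriction $\mathcal H\to\mathbb C[M_s]$ is an isomorphism for every $s$.

Let $\xi\ne0$ be real and $s=Q(\xi)$. The variety $M_s$ is normal, so by Lemma 5 every regular function on $\Gamma\xi$ extends to $M_s$. The manifold $M_s\setminus0$ is simply connected: it is homotopy equivalent to $S^{n-1}$ or to the manifold of orthonormal $2$-frames in $\mathbb R^n$, and $n\ge4$. Removing a subvariety of codimension at least $2$ preserves this property. So $\Gamma\xi$ is simply connected, and the stabilizer $\Gamma_\xi$ is connected. Consequently, evaluation at $\xi$ is an isomorphism
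$$(\mathcal H\otimes E)^\Gamma\longrightarrow E^{\mathfrak g_\xi}.$$
Choose a homogeneous basis $P_1,\dots,P_l$ of the left side, with degrees $d_i$. The $P_i$ form a frame of the smooth subbundle $\xi\mapsto E^{\mathfrak g_\xi}$ over $\mathbb R^n\setminus0$.

Now $v=\tau|_W$ is a $G$-equivariant generalized function with values in $E$. Let $X(\xi)$ be a smooth local section of the bundle of stabilizer algebras $\mathfrak g_\xi$. The vector field $X(\xi)\xi$ is zero, so equivariance gives $X(\xi)\cdot v=0$. Hence $v=\sum v_iP_i$ for unique scalar generalized functions $v_i$, and these are $G$-invariant.

By descent, $v_i=h_i\circ Q$, where $h_i$ is a distribution on $\mathbb R$, homogeneous of degree $\kappa_i=(k-n-d_i)/2<0$. Such a distribution is a linear combination of $(is+0)^{\kappa_i}$ and $(-is+0)^{\kappa_i}$. Since $v$ is even, only even $d_i$ occur. Thus for each $\phi\in W$,
$$\tau(\phi)=T_+(iQ+0)^\kappa+T_-(-iQ+0)^\kappa,\tag{6}$$
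where $T_\pm$ are homogeneous polynomials of even degree $k-n-2\kappa$.

Apply the two operators in (3) to (6). Lemma 4 applies to the results, because $\kappa\in\mathbb Z$ forces $k-n\le-2$. So each summand in (6) satisfies (3) separately. Explicitly,
$$\xi\wedge T_\pm=0,\qquad Q\operatorname{div}T_\pm+\kappa\,\iota_{dQ}T_\pm=0.$$
These polynomial identities are covariant under complex linear changes of variables. Using $\gamma_{z_\pm}$, we see that the two summands equal $\sigma^\pm_{z_\pm}$ for some $\sigma^\pm\in\mathcal S$. By (5) and Lemma 1, $\phi\in\mathrm{Cr}(\mathcal B)$. ∎

*Proof of the Corollary.* By Theorem A, the $G$-invariants form two copies of the $O(n)$-finite $G_u$-invariants. By Lemma 5, $G_u$ is transitive on the sphere. Its invariant valuations therefore form a finite-dimensional space (see [A2]). This space is preserved by the $O(n)$-isotypic projections, so it consists of $O(n)$-finite vectors. For the unitary group its dimension is $1+\lfloor\min(k,n-k)/2\rfloor$ [A2]. ∎

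## 4. Proof of Theorem B

### 4.1. Distributions on symmetric matrices

Let $\mathcal D_k(\alpha)$ be the space of generalized functions on $\mathrm{Sym}_k$ satisfying
$$f(h^TXh)=|\det h|^{-2\alpha}f(X),\qquad h\in GL_k(\mathbb R).$$
We set $\mathcal D_0(\alpha)=\mathbb C$. Write $\operatorname{sgn}X$ for the number of positive eigenvalues of $X$ minus the number of negative ones.

Let $a+b+r=k$. The map
$$GL_k\times\mathrm{Sym}_r\to\mathrm{Sym}_k,\qquad(h,X_0)\mapsto h^T\mathrm{diag}(X_0,I_a,-I_b)h$$
is a submersion. It pulls $f$ back to $|\det h|^{-2\alpha}f^{a,b}(X_0)$ for a unique $f^{a,b}\in\mathcal D_r(\alpha)$. We call $f^{a,b}$ a *slice* of $f$. It determines $f$ on the image of the submersion.

A non-zero homogeneous distribution has $0$ in its support. Hence the matrices of signature $(a,b)$ lie in $\operatorname{supp}f$ exactly when $f^{a,b}\ne0$.

**Lemma 6** (cf. [M]). If $\operatorname{Re}\alpha<0$, the $k+1$ functions $|\det X|^{-\alpha}\mathbf 1_{\operatorname{sgn}X=j}$, for $j=-k,-k+2,\dots,k$, form a basis of $\mathcal D_k(\alpha)$. Their Fourier transforms form a basis of $\mathcal D_k(\frac{k+1}2-\alpha)$.

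*Proof.* On each open orbit, $f\in\mathcal D_k(\alpha)$ is a multiple of $|\det X|^{-\alpha}$. Subtracting these multiples, we may assume $f$ is supported on singular matrices. If $f\neq0$, take the slice at a point of the support with least nullity $r\ge1$. This slice is non-zero, supported at $0$, and homogeneous of degree $-r\alpha$. That is impossible, since the degree has positive real part.

The second assertion follows because homogeneous distributions are tempered and the Fourier transform exchanges the two spaces. ∎

Put $\Gamma_k(\alpha)=\pi^{k(k-1)/4}\prod_{j=0}^{k-1}\Gamma(\alpha-j/2)$. For $\operatorname{Re}\alpha>\frac{k-1}2$ and real $\theta$, define the distributional Fourier transform
$$\nu^k_{\theta,\alpha}(X)=\frac1{\Gamma_k(\alpha)}\int_{\mathrm{Sym}_k}e^{i\operatorname{tr}\Xi X+i\theta\operatorname{sgn}\Xi}\,|\det\Xi|^{\alpha-\frac{k+1}2}\,d\Xi\ \in\mathcal D_k(\alpha).$$
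It continues meromorphically in $\alpha$, by Bernstein's theorem on complex powers of polynomials.

**Lemma 7.** For $\operatorname{Re}\alpha<0$, $\nu^k_{\theta,\alpha}$ is a continuous function. On the orbit of $\mathrm{diag}(\delta_1,\dots,\delta_k)$, where $\delta_j=\pm1$, it equals
$$|\det X|^{-\alpha}\prod_{j=1}^k2\cos\Big(\theta+\frac\pi4\big[\delta_j(2\alpha-j+1)+\delta_{j+1}+\dots+\delta_k\big]\Big).\tag{7}$$

*Proof.* By Lemma 6 and continuation, it suffices to prove (7) near $\mathrm{diag}(\delta_j)$ for large $\operatorname{Re}\alpha$. Write
$$\Xi=s\binom1v\binom1v^T+\mathrm{diag}(0,\Xi').$$
Then $d\Xi=|s|^{k-1}ds\,dv\,d\Xi'$, $\det\Xi=s\det\Xi'$ and $\operatorname{sgn}\Xi=\operatorname{sgn}s+\operatorname{sgn}\Xi'$. Let $X'$ be the lower right block of $X$ of size $k-1$, and put $x=\det X/\det X'$.

After pairing with a test function in $X$, the integral converges absolutely. We may therefore integrate first in $v$ and then in $s$, inserting the factors $e^{-\varepsilon|v|^2}$ and $e^{-\varepsilon|s|}$ and letting $\varepsilon\to0$ each time. The Fresnel integral in $v$ gives
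$$(\pi/|s|)^{(k-1)/2}\,|\det X'|^{-1/2}\,e^{\frac{i\pi}4\operatorname{sgn}s\operatorname{sgn}X'}e^{isx}.$$
Integration in $s$ then gives
$$\pi^{(k-1)/2}\,\Gamma(\alpha)\,|\det X'|^{-1/2}|x|^{-\alpha}\cdot2\cos\big(\theta+\tfrac\pi4\operatorname{sgn}X'+\tfrac\pi2\delta_1\alpha\big).$$
The remaining integral is $\Gamma_{k-1}(\alpha-\frac12)\,\nu^{k-1}_{\theta,\alpha-1/2}(X')$. Induction finishes the proof. ∎

### 4.2. The basis and its supports

Put $\alpha_0=\frac{n+1}2$. The Gram map $Y\mapsto Y^TQY$ is a submersion on $\mathrm{St}$. By Witt's theorem, its fibres are the $O(p,q)$-orbits. Since $k\le p$, its image $U$ is the set of matrices with at least $k-N$ positive eigenvalues.

By descent, $\mathcal C_k^{O(p,q)}$ is the space of generalized functions on $U$ that obey the transformation law of $\mathcal D_k(\alpha_0)$. But $U$ is also the image of the submersion defining the slice at $(k-N,0)$. Thus this slice gives an injection
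$$\mathcal C_k^{O(p,q)}\hookrightarrow\mathcal D_N(\alpha_0).$$
The target has dimension $N+1$ by Lemma 6.

Introduce the notation
$$t=\theta+\tfrac\pi4(p-q-k),\qquad C_e=2\cos(t+\pi e/2),\qquad x=C_0,\qquad y=C_1 .$$
Then $(-1)^{\lfloor e/2\rfloor}C_e$ equals $x$ for even $e$ and $y$ for odd $e$.

In (7), take the last $a+b$ signs to be $a$ pluses followed by $b$ minuses. Separate the first $r$ factors from the others and continue to $\alpha=\alpha_0$. This gives
$$(\nu^k_{\theta,\alpha_0})^{a,b}=\nu^r_{\theta+\frac\pi4(a-b),\,\alpha_0}\ \prod_{e=q+1}^{q+a}C_e\prod_{e=k-p-b}^{k-p-1}C_e .\tag{8}$$
Here the factor with $j=r+l$, $1\le l\le a$, is $C_{q+a+1-l}$. The factor with $j=r+a+l$, $1\le l\le b$, is $C_{k-p-b-1+l}$.

The functions $e^{ij\theta}$ with $j=-r,-r+2,\dots,r$ span the binary forms of degree $r$ in $x,y$. So, by Lemma 6, the factor $\nu^r$ in (8) is such a form, and its $r+1$ coefficients are a basis of $\mathcal D_r(\alpha_0)$.

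For $(a,b)=(k-N,0)$ the scalar factor in (8) is $\prod_{e=N+1}^kC_e$. Hence the injection above is onto, and the identity
$$\frac{\nu^k_{\theta,\alpha_0}(Y^TQY)}{\prod_{e=N+1}^kC_e}=\sum_{j=0}^Nx^jy^{N-j}\mu_j\tag{9}$$
defines a basis $\mu_0,\dots,\mu_N$ of $\mathcal C_k^{O(p,q)}$.

For a general orbit $X_{a,b}$, divide the scalar factor in (8) by $\prod_{e=N+1}^kC_e$. Counting the even indices that remain shows that the quotient is $\pm x^uy^{N-r-u}$, with $u$ as in the theorem. So the slices $\mu_j^{a,b}$ with $u\le j\le u+r$ form a basis of $\mathcal D_r(\alpha_0)$, and all other slices $\mu_j^{a,b}$ vanish. This proves part 2.

### 4.3. The Crofton map

We now write $\nu_{\theta,\alpha}$ for $\nu^k_{\theta,\alpha}(Y^TQY)$.

**Lemma 8.** Let $\theta'=-\theta-\frac\pi4(p-q)$. Then, identically in $\alpha$,
$$\langle\nu_{\theta,\alpha},f_A^{2\alpha-n}\rangle=(\det A)^{-k/2}\,\langle\nu_{\theta',n/2-\alpha},f_{A^{-1}}^{-2\alpha}\rangle .$$

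*Proof.* By $O(p,q)$-invariance we may take $A=\mathrm{diag}(a_j)$. By continuation we may work in the strip $\frac{k-1}2<\operatorname{Re}\alpha<\frac{n-k+1}2$, which is non-empty because $k\le n/2$. Put
$$J_A(\Xi)=\int e^{i\operatorname{tr}\Xi Y^TQY-\operatorname{tr}Y^TAY}dY=\pi^{nk/2}\prod_{j,l}(a_j-iQ_{jj}\lambda_l)^{-1/2},$$
where the $\lambda_l$ are the eigenvalues of $\Xi$. Define
$$I(\theta,\alpha,A)=\int e^{i\theta\operatorname{sgn}\Xi}|\det\Xi|^{\alpha-\frac{k+1}2}J_A(\Xi)\,d\Xi .$$
We claim that this integral converges absolutely and that
$$I(\theta,\alpha,A)=c_{n,k}\,\Gamma_k(\alpha)\Gamma_k(\tfrac n2-\alpha)\,\langle\nu_{\theta,\alpha},f_A^{2\alpha-n}\rangle,\qquad c_{n,k}\neq0.\tag{10}$$

Choose $\chi\in C_c^\infty(\mathrm{St})$ with $\int_{GL_k}\chi(Yh^{-1})\,dh=1$ for all $Y$. Insert this identity into $J_A$, and substitute $Y\to Yh$ and $\Xi\to h^{-1}\Xi h^{-T}$. The integral $I$ becomes
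$$\iint|\det h|^{n-2\alpha}e^{i\theta\operatorname{sgn}\Xi}|\det\Xi|^{\alpha-\frac{k+1}2}\Big[\int\chi(Y)e^{i\operatorname{tr}\Xi Y^TQY-\operatorname{tr}h^TY^TAYh}dY\Big]d\Xi\,dh .$$
The Gram map is a submersion on $\operatorname{supp}\chi$. So for some $\varepsilon>0$ and every $M$, the bracket is $O\big((1+|\Xi|)^{-M}e^{-\varepsilon|h|^2}\big)$. The double integral therefore converges absolutely in the strip, which justifies these steps.

Integration in $\Xi$ produces $\Gamma_k(\alpha)\nu_{\theta,\alpha}$. Integration in $h$ produces a constant times $\Gamma_k(\frac n2-\alpha)f_A^{2\alpha-n}$. On functions of weight $-n$, integration against $\chi\,dY$ is a constant multiple of integration against $dF$. This proves (10).

The product formula for $J_A$ gives
$$J_A(\Xi)=(\det A)^{-k/2}|\det\Xi|^{-n/2}e^{\frac{i\pi}4(p-q)\operatorname{sgn}\Xi}J_{A^{-1}}(-\Xi^{-1}).$$
The measure $|\det\Xi|^{-(k+1)/2}d\Xi$ is invariant under $\Xi\mapsto-\Xi^{-1}$. Hence
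$$I(\theta,\alpha,A)=(\det A)^{-k/2}I(\theta',\tfrac n2-\alpha,A^{-1}).$$
Apply (10) to both sides. ∎

Take $\alpha=\alpha_0$, so that $\frac n2-\alpha=-\frac12$. Note that $\theta'=-t-\pi k/4$. By (7), on planes of signature $(k-b,b)$,
$$\nu_{\theta',-1/2}=|\det Y^TQY|^{1/2}\prod_{0\le e\le k,\ e\ne b}C_e .$$
Put $m=\lfloor N/2\rfloor$ and $\eta=\prod_{e=0}^N(-1)^{\lfloor e/2\rfloor}$. After division by $\prod_{e=N+1}^kC_e$, the last product becomes
$$\eta\big[\cos(\pi b/2)\,x^my^{N-m}+\sin(\pi b/2)\,x^{m+1}y^{N-m-1}\big].$$
Comparing Lemma 8 with (V3) and using (V2), we obtain
$$\sum_jx^jy^{N-j}\,\mathrm{Cr}\,\mu_j=\eta c\,\big[x^my^{N-m}\phi^{\cos}+x^{m+1}y^{N-m-1}\phi^{\sin}\big].$$
This proves part 1, with $c'=\eta c$.

The closed orbit is $X_{k-N,0}$. The closure of any other orbit contains $X_{k-N+1,0}$ or $X_{k-N,1}$. For these two orbits, the intervals in part 2 are $[\epsilon_1,\epsilon_1+N-1]$ and $[\epsilon_2,\epsilon_2+N-1]$. So $\mu_c$ exists exactly when $\epsilon_1=\epsilon_2$, that is, when $n\equiv N\pmod 2$. It is a multiple of $\mu_N$ if $\epsilon_2=0$, and of $\mu_0$ if $\epsilon_2=1$. Part 3 now follows from part 1. ∎

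## 5. Proof of Theorem C

### 5.1. The group

Let $\Delta$ be the Moore determinant of quaternionic Hermitian $k\times k$ matrices (see [A3]). It is a homogeneous polynomial of degree $k$, it agrees with $\det$ on real symmetric matrices, and $\Delta(g^*Ag)=\Delta(g^*g)\Delta(A)$.

Let $D=\Delta(\partial_A)$, defined using the pairing $\operatorname{Re}\operatorname{tr}AZ$. The quaternionic Cayley identity [FK, Proposition VII.1.4] is
$$D\Delta^\lambda=\lambda(\lambda+2)\cdots(\lambda+2k-2)\,\Delta^{\lambda-1}.$$
Differentiate this identity and (2) at $\lambda=0$, and then use them at $\lambda=-1$. For $k\ge3$ we get
$$D^2\log\Delta\ne0,\qquad\det(\partial)^2\log\det S=0.\tag{11}$$
The counterexample rests on this difference between the two determinants.

Let $k\ge6$ be even, and put $V^*=\mathbb Re_0\oplus\mathbb H^k$. Define
$$G=\{(t,g)\in\mathbb R^*\times GL_k(\mathbb H):\ t^k=\Delta(g^*g)\}.$$
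This group contains $-\mathrm{Id}$ and is isomorphic to $\{\pm1\}\times GL_k(\mathbb H)$.

Write a real $k$-frame in $V^*$ as $(x,Y)$, with $x\in\mathbb R^k$ and $Y$ a quaternionic $k\times k$ matrix. The polynomial $R(Y)=\Delta(YY^*)$ has weight $2$ and is $SL_k(\mathbb H)$-invariant. For any smooth function $f$ of a real symmetric matrix,
$$D\big[f(\operatorname{Re}Y^*AY)\big]=R(Y)\,(\det(\partial)f)(\operatorname{Re}Y^*AY).\tag{12}$$
It suffices to check this on exponentials, where it reads $\Delta(YZY^*)=R(Y)\det Z$.

**Lemma 9.** Let $P$ be a homogeneous polynomial of degree $j$ on $\mathrm{Sym}_m$. Suppose that $U\mapsto P(UU^T)$ has weight $2$ on real $m\times j$ matrices. Then $P$ is a linear combination of polynomials $Z\mapsto\det(C^TZC)$, with $C$ a real $m\times j$ matrix.

*Proof.* By Cauchy's formula, the polynomials of weight $2$ form an irreducible $GL_m$-module. They are therefore spanned by the functions $\det(C^TU)^2$. Subtracting a combination of the stated form, we may assume that $P$ vanishes on all sums $\sum_{i=1}^js_iu_iu_i^T$ with $s_i\ge0$. Its polarization then vanishes on all tuples of rank-one matrices, so $P=0$. ∎

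### 5.2. The valuation

For a positive definite form $\mathbf A$ on $V^*$, put $a=\mathbf A(e_0)$. Let $A'(y)=\min_s\mathbf A(se_0+y)$ be its Schur complement on $\mathbb H^k$. Let $A'_H$ be the Hermitian matrix obtained by averaging $A'$ over right multiplication by unit quaternions.

We construct $\mu^0\in\mathcal C_k$ such that
$$\mu^0(f_{\mathbf A})=a^{-k/2}\Delta(A'_H).\tag{13}$$

Fix a real $k$-frame $Y$ in $\mathbb H^k$, and let $L$ be the span of $e_0$ and $Y$. A smooth function of weight $1$ restricts to an even $1$-homogeneous function on $\Lambda^kL\cong L^*$, smooth away from $0$. The value of its Fourier transform at $e_0\in L$ is a continuous functional, hence an element of $\mathcal C_k$.

Let $B$ be the Gram matrix of $\mathbf A$ on the basis $(e_0,Y)$ of $L$. The restriction of $f_{\mathbf A}$ is $(v^T\operatorname{adj}(B)v)^{1/2}$. Away from the origin, the Fourier transform of $|v|$ on $\mathbb R^{k+1}$ is a non-zero multiple of $|\cdot|^{-k-2}$. Up to that constant, our functional therefore sends $f_{\mathbf A}$ to
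$$a^{-(k+2)/2}\det B=a^{-k/2}\det(A'|_Y).$$

If $A'(y)=\sum_{i=1}^k(\operatorname{Re}u_i^*y)^2$, then $A'_H=\frac14UU^*$, where $U$ has columns $u_i$. So Lemma 9 applies to $A'\mapsto\Delta(A'_H)$, and a finite combination of these functionals satisfies (13).

The right side of (13) is $G$-invariant. By (V2), $\phi=\mathrm{Cr}\,\mu^0$ is $G$-invariant.

### 5.3. No invariant Crofton distribution exists

Suppose that $\mu\in\mathcal C_k$ is $G$-invariant and $\mathrm{Cr}\,\mu=\phi$. Then $\mu$ also satisfies (13). Invariance under the elements $(s^2,sI)$ gives
$$\mu\big(f(sx,Y)\big)=s^{-k}\mu(f),\qquad s>0.\tag{14}$$

Let $\Sigma\subset\mathrm{Gr}_k(V^*)$ be the set of planes containing $e_0$. Its complement is a vector bundle over the real Grassmannian $\mathrm{Gr}_k(\mathbb H^k)$, with fibre coordinate $x$. For orthonormal $Y$ and large $x$, the distance to $\Sigma$ is comparable to $1/|x|$, and the coordinate changes are rational. So functions that decrease rapidly in $x$, together with all derivatives, extend smoothly by zero across $\Sigma$.

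**Step 1: $\mu$ does not annihilate a Gaussian.** Off $\Sigma$, put
$$S=\operatorname{Re}Y^*Y,\qquad w=x^TS^{-1}x,\qquad E_s=R\,(\det S)^{-1/2}e^{-sw}.$$
We show that $\mu(E_1)\neq0$. For $\gamma=\frac12,\frac32,\dots$, the function
$$F_\gamma=R\,(\det S)^{-1/2}(1+w)^{-\gamma}=R\,(\det S)^{\gamma-1/2}\det(S+xx^T)^{-\gamma}$$
is smooth of weight $1$ on all of $\mathrm{St}$.

Take $\mathbf A=1\oplus A$ in (13), with $A$ Hermitian, and apply $D$ at $A=I$. By (12) and the two Cayley identities, $\mu(F_{1/2})\neq0$. Differentiating (14) at $s=1$ gives
$$(2\gamma-k)\,\mu(F_\gamma)=2\gamma\,\mu(F_{\gamma+1}).$$
Since $k$ is even and $2\gamma$ is odd, all $\mu(F_\gamma)$ are non-zero.

Next,
$$F_\gamma=\Gamma(\gamma)^{-1}\int_0^\infty s^{\gamma-1}e^{-s}E_s\,ds .$$
The function $E_s$ is the transform of $E_1$ under the linear map $\sqrt s\oplus I$. Each of its $C^l$ norms therefore grows at most polynomially in $s$ and $1/s$. Let $l$ be the order of $\mu$. For large $\gamma$ the integral converges in $C^l$. Since $\mu(E_s)=s^{-k/2}\mu(E_1)$, it follows that $\mu(E_1)\ne0$.

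**Step 2: an invariant distribution of non-zero mass.** Let $\psi$ be a Schwartz function on the real dual $(\mathbb H^k)^*$. Let $Y_*\psi$ be the density of the image of $\psi(u)\,du$ under $u\mapsto u(Y)\in\mathbb R^k$. For $h\in C^\infty(\mathrm{Gr}_k(\mathbb H^k))$ put
$$\Lambda(\psi,h)=\mu\big(R(Y)\,h(Y)\,(Y_*\psi)(x)\big).$$
The argument of $\mu$ has weight $1$ and decreases rapidly in $x$. So $\Lambda$ defines a generalized function $u\mapsto\nu_u$ with values in the distributions on $\mathrm{Gr}_k(\mathbb H^k)$. It satisfies
$$\nu_{u\circ g}(h\circ g)=\nu_u(h),\qquad g\in GL_k(\mathbb H).$$
For $g\in SL_k(\mathbb H)$ this follows from the invariance of $\mu$ and $R$. For positive scalars it follows from (14).

The group is transitive on $\{u\ne0\}$, so $\nu_u$ depends smoothly on $u$ there. The mass $\nu_u(1)$ equals a constant $m$ on $\{u\neq0\}$. Being homogeneous of degree $0$, it equals $m$ as a generalized function on the whole space. For $\psi=e^{-|u|^2}$, the number $\Lambda(\psi,1)$ is a non-zero multiple of $\mu(E_1)$. Hence $m\ne0$.

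Take $u(y)=\operatorname{Re}y_k$, where $y_k$ is the last coordinate of $y\in\mathbb H^k$, and write $\nu=\nu_u$. Then $\nu(1)=m\neq0$. Moreover, $\nu$ is invariant under the group $H\cong GL_{k-1}(\mathbb H)\ltimes\mathbb H^{k-1}$ of matrices with last row $(0,\dots,0,1)$.

**Step 3: the mass must vanish.** For positive definite Hermitian $A$ put
$$\Phi(A)=\nu\Big(\log\frac{\det\operatorname{Re}Y^*AY}{\det\operatorname{Re}Y^*Y}\Big).$$
For $s>0$ and $g\in H$ we have
$$\Phi(sA)=\Phi(A)+km\log s,\qquad\Phi(g^*Ag)=\Phi(A)+\Phi(g^*g).$$
Thus $g\mapsto\Phi(g^*g)$ is a continuous homomorphism $H\to\mathbb C$. It is trivial on the commutator subgroup $SL_{k-1}(\mathbb H)\ltimes\mathbb H^{k-1}$, so it is a multiple of $\log\Delta(g^*g)$.

By Cholesky factorization, every $A$ has the form $s\,g^*g$ with $g\in H$. If $A_1$ is the upper left block of $A$ of size $k-1$, then $\Delta(A)=s^k\Delta(g^*g)$ and $\Delta(A_1)=s^{k-1}\Delta(g^*g)$. Therefore
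$$\Phi(A)=c_1\log\Delta(A)+c_2\log\Delta(A_1),\qquad kc_1+(k-1)c_2=km .$$

By (11) and (12), $D^2\Phi=0$. The operator $D$ annihilates functions of $A_1$ alone, while $D^2\log\Delta\ne0$. So $c_1=0$.

Let $D_1=\Delta(\partial_{A_1})$. On functions of $S=\operatorname{Re}Y^*AY$ it acts as $P(\partial)$, where $P(Z)=\Delta(Y_1ZY_1^*)$ and $Y_1$ consists of the first $k-1$ rows of $Y$. By Lemma 9, $P$ is a combination of determinants $\det(C^TZC)$ of size $k-1$.

For $C=(e_1,\dots,e_{k-1})$, the Schur complement formula and (2) in size $k-1$ show that $\det(C^T\partial\, C)\log\det S$ is a multiple of $S_{kk}/\det S$. By $GL_k(\mathbb R)$-covariance, there is thus a linear function $\ell$ with
$$P(\partial)\log\det S=\frac{\ell(S)}{\det S}=\pi^{-k}\int_{\mathbb R^{k\times2}}\ell(S)\,e^{-\operatorname{tr}SUU^T}dU .$$
Since $k-2\ge3$, the polynomial $P$ and its first derivatives vanish on matrices of rank at most $2$. So $P(\partial)$ annihilates the integrand, and $P(\partial)^2\log\det S=0$.

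Hence $D_1^2\Phi=0$. But $D_1^2\log\Delta(A_1)\ne0$, by (11) in size $k-1$. So $c_2=0$, and therefore $m=0$. This contradicts Step 2. ∎
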